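\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ro}{\mathbf R}
\newcommand{\zo}{\mathbf Z}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\WFgs}{\mathrm{WF}_{\mathrm g}^{\sigma}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\cA}{\mathscr A}
\newcommand{\cN}{\mathscr N}
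\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title[Gabor singularities and non-Hamiltonian flows]
{Propagation of anisotropic Gabor singularities along non-Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the singularities of solutions to a Schr\"odinger type equation can be transported exactly by a smooth flow that is not Hamiltonian, although the generator is a time-independent, self-adjoint and elliptic pseudodifferential operator. Let $a_0>0$ be anisotropically homogeneous of the critical order $1+\sigma$ in dimension $d\geqs2$, for instance the harmonic oscillator. Add to its Hamilton field any transversal vector field $Z$ supported in a flow box. The resulting flow governs the anisotropic Gabor wave front set of all solutions at all times, for some Hamiltonian asymptotic to $a_0$, if and only if $Z$ is divergence free. The Hamiltonian can be chosen in the intersection of all anisotropic Shubin classes of order greater than $1+\sigma$.
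\end{abstract}

\maketitle

\section{Introduction}

We study the laws of propagation of phase space singularities that are possible for the Cauchy problem
\begin{equation}\label{eq:CP}
\left\{
\begin{array}{rl}
\partial_t u(t,x)+i a^w(x,D_x)u(t,x)&=0,\quad x\in\rr d,\quad t\in\ro,\\
u(0,\cdot)&=u_0\in\cS'(\rr d).
\end{array}
\right.
\end{equation}
The Weyl symbol $a$ is real-valued and does not depend on time, and $\cK_t=e^{-ita^w}$ denotes the propagator. Singularities are measured by the anisotropic Gabor wave front set $\WFgs(u)$, $\sigma>0$. It consists of the curves $\lambda\mapsto(\lambda x,\lambda^\sigma\xi)$ near which the short-time Fourier transform of $u$ fails to decay rapidly.

Cappiello, Rodino and Wahlberg \cite[Theorem~8.3]{CRW1} proved, for rational $\sigma$ and small $|t|$, that
\begin{equation}\label{eq:law}
\WFgs(\cK_tu_0)=\chi_t\big(\WFgs(u_0)\big),\quad u_0\in\cS'(\rr d).
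\end{equation}
In their result $a$ belongs to the anisotropic Shubin class $G^{1+\sigma,\sigma}$ and agrees, up to suitable lower order terms, with a function $a_0$ that satisfies
\begin{equation}\label{eq:hom}
a_0(\lambda x,\lambda^\sigma\xi)=\lambda^{1+\sigma}a_0(x,\xi),\quad\lambda>0,
\end{equation}
and $\chi_t$ is the Hamilton flow of $a_0$. For $\sigma=1$ see \cite{H3,NR}.

The order $1+\sigma$ is critical, and later work has aimed at passing it. For certain anharmonic oscillators a filter of annular singular sets is invariant \cite{CRW2}. For $d=1$ there is a propagation result for a finer filter slightly above the critical order \cite{RW2}. All these results rest on the principle, going back to H\"ormander (see \cite[Chapter~23.1]{H1}), that singularities can move only along Hamilton flows. The principle is supported by rigidity theorems. Order-preserving isomorphisms of pseudodifferential algebras come from canonical transformations \cite{DS}, and symplectic rigidity constrains semiclassical evolutions over bounded times \cite{CP}.

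In this paper we show that the principle fails immediately above the critical order. An exact law \eqref{eq:law} may hold with a smooth flow that is not symplectic. The constraint that survives is Liouville's theorem.

To describe the result, let $d\geqs2$ and let $a_0\in C^\infty(\rr{2d}\setminus0)$ be positive and satisfy \eqref{eq:hom}. Near each point the energy surface $\Sigma=\{a_0=1\}$ has Darboux coordinates $(s,z)\in\ro\times\rr{2d-2}$, in which the Hamilton field is $\partial_s$. We replace this field by
\[
\partial_s+\langle Z(s,z),\nabla_z\rangle,
\]
where $Z$ is any smooth field with compact support in the chart, not necessarily small. Let $\chi_t$ be the resulting flow on $\Sigma$, extended by homogeneity. The main result Theorem~\ref{thm:main} says that there is a real symbol
\begin{equation}\label{eq:class}
a\in\bigcap_{r>1+\sigma}G^{r,\sigma},\qquad \lim_{|(x,\xi)|\to\infty}\frac{a(x,\xi)}{a_0(x,\xi)}=1,
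\end{equation}
for which \eqref{eq:law} holds for all $t\in\ro$, \emph{if and only if} $\operatorname{div}_zZ=0$. Alternatively $a-a_0$ can be taken of order strictly less than $1+\sigma$ in the Shubin calculus with any parameter $\rho<1$.

If $Z\neq0$ is divergence free then $\chi_t$ is not induced by homogeneous canonical transformations. Nor is it the limit at infinity of the Hamilton flow of the full symbol $a$ (Remark~\ref{rem:EG}). For $d\geqs3$ it may squeeze a ball into a thinner symplectic cylinder, and it may have a periodic orbit whose stable and unstable manifolds differ in dimension.

The proof has three parts. First we approximate exponentials of nonlocal operators, built from phase space translations, by short products of propagators with small symbols. The key is the exact identity in Lemma~\ref{lem:four}. It is combined with product formulas of the kind found in \cite{CW,Su}, in the spirit of \cite{LB}. Secondly we use such nonlocal operators to follow a volume preserving flow through all intermediate times. This uses projections of Rieffel type \cite{Ri}, Lax's approximation by permutations \cite{La}, and a finite form of Eilenberg's swindle. Related ideas occur in the theory of Wannier frames \cite{CMM} and of driven lattices \cite{RLBL}. Thirdly we remove the time dependence by using $s$ as a clock, as in \cite{Fe,Ho}, and insert the resulting perturbations into the flow in the manner of plugs \cite{Wi}.

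The symbols we construct oscillate and have no expansion into homogeneous terms, so the result does not concern the anharmonic oscillator itself. We prove that preservation of the Liouville measure is necessary for any flow on $\Sigma$, but we prove sufficiency only for flows of the form above.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:flows} describes the flows, and Section~\ref{sec:semi} collects semiclassical tools. The three parts of the proof occupy Sections~\ref{sec:gates}, \ref{sec:transport} and \ref{sec:plug}. Section~\ref{sec:main} contains the main result and Section~\ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

The open ball of radius $r$ centered at the origin is $\rB_r$. For $\varphi\in\cS(\rr d)\setminus0$ the short-time Fourier transform is $V_\varphi u(x,\xi)=\mathscr F(u\,\overline{\varphi(\cdot-x)})(\xi)$. We fix $\sigma>0$ and put
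\[
\theta_\sigma(x,\xi)=1+|x|+|\xi|^{\frac1\sigma},\qquad
\Lambda_\tau(x,\xi)=\big(\tau^{\frac1{1+\sigma}}x,\tau^{\frac\sigma{1+\sigma}}\xi\big),\quad\tau>0.
\]
A set is $\sigma$-conic if it is invariant under all $\Lambda_\tau$. A nonzero point lies outside $\WFgs(u)$ if $V_\varphi u\circ\Lambda_\tau=O(\tau^{-N})$ as $\tau\to\infty$ for every $N$, uniformly in a neighborhood of the point. The space $M_{\sigma,s}$ has the norm $\|\theta_\sigma^sV_\varphi u\|_{L^2}$. These spaces have intersection $\cS$ and union $\cS'$.

For $r\in\ro$ and $0<\rho\leqs1$ the class $G^{r,\sigma}_\rho$ is defined by the estimates
\[
|\partial_x^\alpha\partial_\xi^\beta a|\leqs C_{\alpha\beta}\,\theta_\sigma^{\,r-\rho(|\alpha|+\sigma|\beta|)},
\]
and $G^{r,\sigma}=G_1^{r,\sigma}$. We use the following facts \cite{CRW1,RW1,RW2}. The Weyl calculus holds in these classes, with asymptotic expansions and elliptic parametrices, and $a^w:M_{\sigma,s+r}\to M_{\sigma,s}$ is continuous. If $c\in G^{0,\sigma}$ vanishes in a $\sigma$-conic neighborhood of $\WFgs(u)$, outside a compact set, then $c^wu\in\cS$. Conversely, if $c^wu\in\cS$ then $\WFgs(u)$ contains no point at which $c$ is elliptic.

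For $\phi\in C_c^\infty(\rr{2d}\setminus0)$ and $j\geqs0$ set $\Op_j(\phi)=(\phi\circ\Lambda_{2^{-j}})^w$. The symbols $2^{jN}\phi\circ\Lambda_{2^{-j}}$ are bounded in $G^{N(1+\sigma),\sigma}$. Hence, if $(c_j)$ is bounded in some $G_\rho^{r,\sigma}$ and $c_j$ vanishes near $\supp(\phi\circ\Lambda_{2^{-j}})$, then
\begin{equation}\label{eq:disjoint}
\|c_j^w\Op_j(\phi)\|_{M_{\sigma,s}\to M_{\sigma,s'}}=O(2^{-jN})\quad\text{for all }s,s',N.
\end{equation}

From now on $d\geqs2$, $n=d-1$, and $a_0\in C^\infty(\rr{2d}\setminus0)$ is positive and satisfies \eqref{eq:hom}, that is $a_0\circ\Lambda_\tau=\tau a_0$. A symbol satisfying \eqref{eq:class} belongs to $G_\rho^{1+\sigma,\sigma}$ for each $\rho<1$, so the next lemma applies to it.

\begin{lem}\label{lem:wp}
Suppose $a\in G_\rho^{1+\sigma,\sigma}$ is real and $a/a_0\to1$ at infinity. Then $H=a^w$ is self-adjoint with domain $M_{\sigma,1+\sigma}$, and $\cK_t=e^{-itH}$ is continuous on every $M_{\sigma,s}$, on $\cS$ and on $\cS'$.
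\end{lem}

\begin{proof}
For $k\geqs1$ the operator $H^k$ is elliptic of order $k(1+\sigma)$. A parametrix shows that its maximal domain in $L^2$ is $M_{\sigma,k(1+\sigma)}$, in which $\cS$ is dense. So $H$ is self-adjoint and $\cK_t$ is bounded on these spaces. The rest follows by duality and interpolation.
\end{proof}

\section{Flows on the energy surface}\label{sec:flows}

The one-form
\[
\alpha=\frac{\sigma\langle\xi,\dd x\rangle-\langle x,\dd\xi\rangle}{1+\sigma}
\]
is the contraction of the symplectic form $\dd\alpha=\dd\xi\wedge\dd x$ with the generator of $\Lambda_\tau$. It satisfies $\Lambda_\tau^*\alpha=\tau\alpha$ and restricts to a contact form on $\Sigma=\{a_0=1\}$. The Liouville measure on $\Sigma$ is $\mu=|\alpha\wedge(\dd\alpha)^n|$. For $z=(y,\eta)\in\rr{2n}$ we put $\alpha_n=\frac12(\langle\eta,\dd y\rangle-\langle y,\dd\eta\rangle)$.

\begin{defn}\label{def:box}
A \emph{flow box} is a diffeomorphism $\iota$ from $\mathcal I\times\rB_{r_0}\subseteq\ro\times\rr{2n}$, where $\mathcal I$ is an open interval, onto an open subset of $\Sigma$, such that $\iota^*\alpha=\dd s+\alpha_n$. A \emph{transversal field} is a function $Z\in C_c^\infty(\mathcal I\times\rB_{r_0},\rr{2n})$, regarded as a vector field on $\Sigma$. The \emph{flow defined by $Z$} is the flow $\chi_t$ on $\Sigma$ of the sum of $Z$ and the Hamilton field of $a_0$, extended to $\rr{2d}\setminus0$ so that it commutes with all $\Lambda_\tau$.
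\end{defn}

By Darboux's theorem every point of $\Sigma$ lies in a flow box. The map
\[
\kappa(s,\tau,z)=\Lambda_\tau\,\iota(s,z/\sqrt\tau),\qquad s\in\mathcal I,\quad\tau>0,\quad|z|<r_0\sqrt\tau,
\]
satisfies $\kappa^*\alpha=\tau\,\dd s+\alpha_n$ and $a_0\circ\kappa=\tau$. Thus $(s,\tau,z)$ are symplectic coordinates. In these coordinates the Hamilton field of $a_0$ is $\partial_s$, and $\chi_t$ is given by
\begin{equation}\label{eq:ode}
s'=1,\qquad\tau'=0,\qquad z'=\wt Z(s,\tau,z):=\sqrt\tau\,Z(s,z/\sqrt\tau).
\end{equation}
Since $\iota^*\mu$ is a constant multiple of $\dd s\,\dd z$, the flow preserves $\mu$ if and only if $\operatorname{div}_zZ=0$.

\begin{prop}\label{prop:nonham}
Suppose $\operatorname{div}_zZ=0$. If for every $t$ the map $\chi_t$ acts on $\sigma$-conic sets in the same way as some symplectic map commuting with all $\Lambda_\tau$, then $Z=0$.
\end{prop}

\begin{proof}
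Such a symplectic map preserves $\alpha$, so $\chi_t^*\alpha=f_t\alpha$ on $\Sigma$ with $f_t>0$. As $\mu$ is preserved, $f_t=1$. The Hamilton flow preserves $\alpha$ as well, and hence $0=\mathcal L_Z\alpha=\dd(\alpha(Z))+\dd\alpha(Z,\cdot)$. Evaluation at $\partial_s$ shows that $\alpha(Z)$ is independent of $s$. It has compact support and therefore vanishes. Then $\dd\alpha(Z,\cdot)=0$, which gives $Z=0$.
\end{proof}

\section{Semiclassical calculus and approximate transport}\label{sec:semi}

Symbols and operators now depend on a small parameter $h>0$. We write $\Op(b)=b^w(x,hD)$. For $0\leqs\delta<\frac12$ the class $S_\delta$ is defined by $|\partial^\gamma b|\leqs C_\gamma h^{-\delta|\gamma|}$. An operator is \emph{bounded} if its norm on $L^2$ is $O(1)$ and \emph{negligible} if the norm is $O(h^\infty)$, and $A\equiv A'$ means that $A-A'$ is negligible. We use the calculus for $S_\delta$ in \cite[Chapter~4]{Zw}. In particular $\Op(b)\Op(b')\equiv0$ if the supports are disjoint. A \emph{cutoff} is an element of $S_0$ that does not depend on $h$.

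\begin{defn}\label{def:follow}
Let $\psi$ be a bi-Lipschitz homeomorphism of phase space and $\ep\geqs0$. A bounded operator $A$ \emph{follows $\psi$ within $\ep$} if $\Op(\phi_2)A\Op(\phi_1)\equiv0$ for all cutoffs $\phi_1,\phi_2$, at least one of compact support, such that
\[
\dist\big(\supp\phi_2,\psi(\supp\phi_1)\big)>\ep.
\]
We add ``on $O$'' if this is required only for $\phi_1\in C_c^\infty(O)$.
\end{defn}

When $A$ and $\psi$ depend on $t$, the estimates are understood to be uniform on compact sets of $t$ for which the distance condition holds. Suppose $A_i$ follows $\psi_i$ within $\ep_i$ for $i=1,2$. Inserting a cutoff between the factors shows that $A_2A_1$ follows $\psi_2\psi_1$ within $\ep_2+\operatorname{Lip}(\psi_2)\ep_1$. Also $A_1^*$ follows $\psi_1^{-1}$ within $\operatorname{Lip}(\psi_1^{-1})\ep_1$.

\begin{lem}\label{lem:duhamel}
Let $\phi_1,\phi_2$ be cutoffs of compact support. Let $P,P'$ be self-adjoint pseudodifferential operators whose symbols agree modulo $O(h^\infty)$ near $\supp\phi_2$. If
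\[
(1-\Op(\phi_2))e^{-itP'/h}\Op(\phi_1)\equiv0
\]
uniformly for $|t|\leqs t_0$, then $e^{-itP/h}\Op(\phi_1)\equiv e^{-itP'/h}\Op(\phi_1)$ uniformly for $|t|\leqs t_0$.
\end{lem}

\begin{proof}
Take $\phi_3\in C_c^\infty$ equal to one near $\supp\phi_2$. Then $P\Op(\phi_3)-\Op(\phi_3)P'$ is bounded, and its product with $\Op(\phi_2)$ on the right is negligible. Therefore the $t$-derivative of $e^{itP/h}\Op(\phi_3)e^{-itP'/h}\Op(\phi_1)$ is negligible.
\end{proof}

We apply this to symbols in $S_\delta$, possibly plus a linear function, and once, by means of \eqref{eq:disjoint}, to a rescaled Shubin symbol. The next lemma is the usual normal form for operators of real principal type \cite[Chapters~11 and 12]{Zw}.

\begin{lem}\label{lem:normal}
Let $\Omega$ be a compact convex subset of the domain of $\kappa$, and let $\wt a_0\in C_c^\infty$ be real and equal to $a_0$ near $\kappa(\Omega)$. There is a unitary operator $\mathcal U$ with the following properties. It follows within $0$ a diffeomorphism that equals $\kappa$ near $\Omega$. The symbol of $\mathcal U^*\Op(\wt a_0)\mathcal U$ is $\tau+O(h^\infty)$ near $\Omega$. If $b\in S_\delta$ is real and supported in a compact set $\Omega'\subseteq\Omega$, then $\mathcal U\Op(b)\mathcal U^*\equiv\Op(\wt b)$, where $\wt b\in S_\delta$ is real and supported in $\kappa(\Omega')$.
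\end{lem}

\begin{proof}
By convexity $\kappa$ agrees near $\Omega$ with the end point of a compactly supported Hamiltonian isotopy \cite{MS}. By Egorov's theorem its propagator has the stated properties, except that the symbol is $\tau+O(h)$. A real term $h^kr_k$ in the symbol is removed by conjugation with $e^{ih^{k-1}\Op(q_k)}$, where $q_k\in C_c^\infty$ is real and solves $\partial_sq_k=\pm r_k$ near $\Omega$. Borel summation completes the proof.
\end{proof}

\section{Gates and phase space translations}\label{sec:gates}

In this section and the next we work on $L^2(\rr n)$. Fix $0<\delta<\frac14$. A \emph{gate} in a ball $B\subseteq\rr{2n}$ is an operator $e^{-i\Op(g)/h}$, where $g\in C_c^\infty(B)$ is real and
\begin{equation}\label{eq:gate}
|\partial^\gamma g|\leqs C_\gamma h^{\delta(1-|\gamma|)}.
\end{equation}
A \emph{circuit} in $B$ is a product of $h^{-o(1)}$ gates in $B$ with common constants $C_\gamma$. If $U$ is a circuit and the cutoff $\phi$ vanishes near $\overline B$, then $U\Op(\phi)\equiv\Op(\phi)\equiv\Op(\phi)U$. So $U$ follows the identity within the diameter of $B$.

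For $\zeta=(y,\eta)\in\rr{2n}$ let
\[
T_\zeta u(x)=e^{i\langle\eta,x-y/2\rangle/h}u(x-y).
\]
The symbol of $T_\zeta$ is $e^{i(\langle\eta,x\rangle-\langle y,\xi\rangle)/h}$, and $T_\zeta\Op(b)T_\zeta^*=\Op(b(\cdot-\zeta))$. Let $\cA$ be the $*$-algebra of operators that agree, up to a negligible term, with a finite sum $\sum\Op(b_i)T_{\zeta_i}$, where $b_i\in S_0$ and $\zeta_i$ is independent of $h$. We say that $A$ is \emph{localized} in an open set $O$ if $A\equiv\Op(\phi)A\Op(\phi)$ for some cutoff $\phi\in C_c^\infty(O)$.

Our goal is to write $e^{iA}$ as a circuit when $A\in\cA$ is self-adjoint and localized in a ball. Let $\mathfrak h(B)$ be the set of bounded self-adjoint $A$ for which there are constants $C_\gamma$ with the following property. For every $N$, all small $h$ and all $|t|\leqs1$, the operator $e^{itA}$ lies within $h^N$ of a product of at most $h^{-1/N}$ gates in $B$ that satisfy \eqref{eq:gate}. Letting $N\to\infty$ slowly as $h\to0$, we see that $e^{iA}$ is then a circuit up to a negligible term.

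\begin{lem}\label{lem:lie}
The set $\mathfrak g(B)=\mathfrak h(B)+i\mathfrak h(B)$ is a complex Lie algebra. It contains the negligible operators and $\Op(b)$ for each $b\in S_\delta$ supported in $B$, and it is invariant under conjugation by gates in $B$.
\end{lem}

\begin{proof}
Only sums and commutators need an argument. For $X,Y\in i\mathfrak h(B)$ consider the two cases
\[
V(t)=e^{tX}e^{tY},\ q=1,\ E=X+Y;\qquad V(t)=e^{tX}e^{tY}e^{-tX}e^{-tY},\ q=2,\ E=[X,Y].
\]
In both cases $V(t)=\exp(t^qE+O(t^{q+1}))$. Suppose a word $V(t)$ equals $\exp(t^qE+t^pR+O(t^{p+1}))$ with $p>q$, and define $c>0$ by $c^q(2^p-2^q)=1$. The Campbell--Hausdorff formula gives
\[
V(ct)^{2^p}V(2ct)^{-1}=\exp(t^qE+O(t^{p+1})).
\]
Hence for every $p$ there is a word $V_p(t)$ in factors $e^{c'tX}$ and $e^{c'tY}$, with real constants $c'$, such that $V_p(t)=e^{t^qE}+O(t^p)$. For $0\leqs t\leqs1$ and integers $r\geqs1$ unitarity gives
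\[
e^{tE}=V_p\big((t/r)^{1/q}\big)^r+O(r^{1-p/2}).
\]
Take $r=\lceil h^{-1/(3N)}\rceil$, and $p$ so large that the error is $O(h^{N+1})$. Replace each of the $O(r)$ factors by at most $h^{-1/(3N)}$ gates, with error $h^{3N}$. For small $h$ the total error is at most $h^N$ and there are at most $h^{-1/N}$ gates. Negative $t$ are handled by taking inverses.
\end{proof}

Conjugation by a quadratic phase makes a translation longer, but a large quadratic phase is not a gate. The next lemma obtains the same effect from four small oscillating phases.

\begin{lem}\label{lem:four}
Let $\zeta=(ye_1,0)$ and $\zeta'=(ye_1,\eta e_1)$, where $h^{1-\delta}\leqs y\leqs h^\delta/10$ and $\eta\in\ro$. Put $v=h^\delta(1+|\eta|/y)$. There are real $F_1,\dots,F_4\in C^\infty(\ro)$ and absolute constants $C_k$ such that $|F_i^{(k)}|\leqs C_kvh^{\delta(1-k)}$ for $k\geqs0$, and
\begin{equation}\label{eq:four}
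T_{\zeta'}=\frac12\sum_{i=1}^4\pm\,e^{iF_i(x_1)/h}\,T_\zeta\,e^{-iF_i(x_1)/h},
\end{equation}
with a minus sign for $i=4$ only.
\end{lem}

\begin{proof}
Write $x$ for $x_1$, $\lambda=h^\delta$, and $\Delta F(x)=e^{i(F(x)-F(x-y))/h}$. The conjugate of $T_\zeta$ by $e^{iF/h}$ is $\Delta F\cdot T_\zeta$, while $T_{\zeta'}=\Theta T_\zeta$ with $\Theta(x)=e^{i\eta(x-y/2)/h}$. For $k\in\zo$ choose $c_k\in[0,2\pi h/y)$ so that
\[
f_k(x)=\frac\eta{2y}(x-k\lambda)^2+c_k(x-k\lambda)
\]
satisfies $\Delta f_k=\Theta$. Let $\omega\in C_c^\infty((-1,1))$ be real and equal to one on $[-0.9,0.9]$. Set
\begin{gather*}
F_1=\sum_{k\ \mathrm{even}}\omega(x/\lambda-k)f_k,\qquad
F_3=\sum_{k\ \mathrm{odd}}\omega(x/\lambda-k)f_k,\\
G=\frac{\pi h}y\sum_{k\ \mathrm{odd}}\omega(2x/\lambda-2k)(x-k\lambda),
\end{gather*}
and $F_2=F_1+G$, $F_4=F_3+G$. The estimates hold since $h/y\leqs\lambda$.

We have $\Delta F_1=\Theta$ unless $x/\lambda$ is within $0.2$ of an odd integer, and there $\Delta G=-1$. Likewise $\Delta F_3=\Theta$ unless $x/\lambda$ is within $0.2$ of an even integer, and there $\Delta G=1$. Consequently
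\[
\Theta=\tfrac12(1+\Delta G)\Delta F_1+\tfrac12(1-\Delta G)\Delta F_3
\]
everywhere, which is \eqref{eq:four}.
\end{proof}

\begin{prop}\label{prop:simulate}
There is an absolute constant $C_*$ with the following property. If $A\in\cA$ is self-adjoint and localized in a ball of radius $r$, then $e^{iA}\equiv U$ for some circuit $U$ in the concentric ball of radius $C_*r$.
\end{prop}

\begin{proof}
We may assume that the center is the origin. Set $R=(3+40C_1)r$, with $C_1$ from Lemma~\ref{lem:four}, and write $\mathfrak g=\mathfrak g(\rB_{R+r})$. Fix a real cutoff $\phi_0\in C_c^\infty(\rB_{R+r})$ equal to one on $\rB_R$.

Let $F=F(x_1)\in h^\delta S_\delta$ be real, and put $v_0=\limsup_{h\to0}\sup|F'|$. For $|t|\leqs1$ the operator $e^{-itF/h}\Op(\phi)e^{itF/h}$ has the amplitude
\[
\phi\Big(\frac{x+x'}2,\ \xi+t\,\frac{F(x_1)-F(x_1')}{x_1-x_1'}\,e_1\Big)\in S_\delta.
\]
Thus $e^{\pm itF/h}$ follows the identity within $v_0$. By Lemma~\ref{lem:duhamel},
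\begin{equation}\label{eq:cutgate}
e^{\pm i\Op(\phi_0F)/h}\Op(\phi)\equiv e^{\pm iF/h}\Op(\phi)\quad\text{for }\phi\in C_c^\infty(\rB_{R-v_0}).
\end{equation}
By metaplectic covariance, \eqref{eq:cutgate} and Lemma~\ref{lem:four} remain valid after any orthogonal symplectic change of variables, uniformly in that change.

Let $0<|\zeta|\leqs2r$ and $k=\lceil2/\delta\rceil+1$. Working backwards, choose $\zeta_0,\dots,\zeta_k=\zeta$ in the complex line through $\zeta$ in $\rr{2n}=\mathbf C^n$ such that $\zeta_{i+1}-\zeta_i\perp\zeta_i$, and such that $|\zeta_0|,\dots,|\zeta_{k-1}|$ is a geometric progression from $h^{1-\delta}$ to $h^\delta/10$. Its ratio is at most $h^{-\delta/2}$. Lemma~\ref{lem:four} expresses $T_{\zeta_{i+1}}$ by conjugates of $T_{\zeta_i}$, with $v=o(1)$ for $i<k-1$ and $v\leqs20r+o(1)$ for $i=k-1$.

The symbol of $T_{\zeta_0}$ belongs to $S_\delta$. Multiplying it by $\phi_0$ gives an operator $\wt T_0\in\mathfrak g$. Define $\wt T_{i+1}$ by the right hand side of \eqref{eq:four}, with $\wt T_i$ in place of the translation and the gates from \eqref{eq:cutgate} in place of the exponentials. Then $\wt T_i\in\mathfrak g$ by Lemma~\ref{lem:lie}. Induction and \eqref{eq:cutgate} give
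\[
\wt T_i\Op(\phi)\equiv T_{\zeta_i}\Op(\phi).
\]
This holds for all $\phi\in C_c^\infty(\rB_R)$ when $i<k$, and for all $\phi\in C_c^\infty(\rB_{2r})$ when $i=k$.

Now let $b\in S_0$ be supported in $\rB_r\cap(\rB_r+\zeta)$ and in a fixed ball of radius $|\zeta|/10$ and center $z_0$. Take $\phi\in C_c^\infty(\rB_{2r})$ equal to one near $\supp b-\zeta$ and supported within $|\zeta|/5$ of $z_0-\zeta$. Since $b$ and $\phi$ have disjoint supports,
\[
-\big[\Op(b),[\Op(\phi),\wt T_k]\big]\equiv\Op(b)T_\zeta\Op(\phi)+\Op(\phi)T_\zeta\Op(b)\equiv\Op(b)T_\zeta.
\]
So $\Op(b)T_\zeta\in\mathfrak g$. By a partition of unity $A$ is, up to a negligible term, a finite sum of such operators and one term with $\zeta=0$. Hence $A\in\mathfrak h(\rB_{R+r})$.
\end{proof}

\section{Transport along volume preserving flows}\label{sec:transport}

Let $B\subseteq\rr{2n}$ be a ball centered at the origin. In this section $Z\in C_c^\infty(B,\rr{2n})$ is divergence free, and $\psi_t$ is its flow. Fix a smaller concentric ball $B'\supseteq\supp Z$.

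Let $L$ be a large integer and $\ell=1/L$. The \emph{cells} are the half-open cubes of side $\ell$ centered at the points of $\ell\zo^{2n}$. A \emph{site} is an element $\nu$ of $\ell\zo^{2n}\times\{1,\dots,q\}$. Its first component is denoted $\bar\nu$, and $\nu$ is said to lie over the cell of $\bar\nu$. The constants $C$ in this section are independent of $L$ and $q$.

The first lemma splits $L^2$ into $L$ copies of a lattice system and a remainder, which can be embedded locally in one copy.

\begin{lem}\label{lem:packing}
For each $L$ and arbitrarily large $q$ there exist $\Pi,J\in\cA$ and points $z(\nu,j)$, $1\leqs j\leqs L$, within $C\ell$ of $\bar\nu$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\Pi\equiv\Pi^*\equiv\Pi^2$, and $\Pi$ is localized in $\rB_{C\ell}$.
\item The operators $v_{\nu,j}=T_{z(\nu,j)}\Pi$ satisfy $v_{\nu,j}^*v_{\nu',j'}\equiv0$ if $(\nu,j)\neq(\nu',j')$.
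\item $E_{jk}=\sum_\nu v_{\nu,j}v_{\nu,k}^*\in\cA$, and both $E_{jk}$ and $J$ follow the identity within $C\ell$.
\item With $R=1-\sum_jE_{jj}$ we have $J^*J\equiv R$ and $E_{11}J\equiv J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\leqs f\in C_c^\infty((-1,1)^n)$ satisfy $\sum_{k\in\zo^n}f(\cdot-k)^2=1$. Its support may be taken arbitrarily close to $[-\frac12,\frac12]^n$. Put $\Gamma_\lambda=f(x/\lambda)f(hD/\lambda)$. Summing first over translations in $x$ and then in $\xi$ gives
\begin{equation}\label{eq:pou}
\sum_{\gamma\in\lambda\zo^{2n}}T_\gamma\Gamma_\lambda^*\Gamma_\lambda T_\gamma^*=1.
\end{equation}
Given $\lambda_0>0$, choose $\lambda=\lambda_0+O(h)$ with $\lambda^2\in2\pi h\zo$. Then $T'_{(y,\eta)}=T_{(y,0)}T_{(0,\eta)}$ is a unitary representation of $\lambda\zo^{2n}$. Define
\[
\Pi=\sum_{\gamma\in\lambda\{-1,0,1\}^{2n}}\Gamma_\lambda T'_\gamma\Gamma_\lambda^*.
\]
The corresponding terms for all other lattice points are negligible, so \eqref{eq:pou} gives $\Pi^2\equiv\Pi=\Pi^*$. A translation by $O(h)$ has its symbol in $S_0$, and hence $\Pi\in\cA$.

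Let $m$ be a large multiple of $L$, and divide each cell into $m^{2n}$ subcubes of side $\ell/m$. Call the concentric cube of side $(1-1/m)\ell/m$ the \emph{core} of a subcube. Choose $\lambda_0$ slightly smaller than $\ell/m$, and $\supp f$ close to $[-\frac12,\frac12]^n$. Then $\Pi$ is localized in the open cube of side $\ell/m$ centered at $0$, and $\Pi\Op(\phi)\equiv\Op(\phi)$ when $\phi$ is supported in its core. Set $q=m^{2n}/L$, and let $z(\nu,j)$ be the centers of the subcubes, numbered in the same way in every cell. This gives (i) and (ii).

In the periodic sums used here only finitely many translations occur. The coefficient of each is a locally finite sum of translates of finitely many symbols of compact support, multiplied by unimodular constants. Such sums belong to $\cA$ and can be multiplied term by term.

Put $\lambda'=\ell/m^2$. For $\gamma\in\lambda'\zo^{2n}$ the operator $\Gamma^\gamma=T_\gamma\Gamma_{\lambda'}T_\gamma^*$ is localized in a cube $Q_\gamma$ of side $2\lambda'$. We have $\Gamma^\gamma R\equiv0$ if $Q_\gamma$ lies in a core. Each cell contains only $O(m^{4n-1})$ other points $\gamma$, which we call exceptional. The cores with $j=1$ in one cell contain at least $q(m/4)^{2n}=4^{-2n}m^{4n}/L$ disjoint cubes of side $2\lambda'$. So for large $m$ there are vectors $\zeta_\gamma$, periodic in $\gamma$ and of length at most $C\ell$, such that the cubes $Q_\gamma+\zeta_\gamma$, for exceptional $\gamma$, are disjoint and lie in cores with $j=1$. Set
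\[
J=\sum_{\gamma\ \mathrm{exceptional}}T_{\zeta_\gamma}\Gamma^\gamma R.
\]
Then (iii) holds, and (iv) follows from \eqref{eq:pou} and $R^2\equiv R$.
\end{proof}

Let $X$ be the finite set of cells that meet $B'$, and take $q$ larger than its cardinality. All permutations below move only sites over $X$. A permutation is \emph{elementary} if the sites it moves lie over a set of diameter at most $C\ell$. A permutation $\pi$ \emph{tracks} $\psi_t$ if $|\overline{\pi\nu}-\psi_t(\bar\nu)|\leqs C\ell$ for all $\nu$.

\begin{lem}\label{lem:perm}
There are permutations $\pi^{(k)}$, $0\leqs k\leqs L$, with $\pi^{(0)}=\mathrm{id}$, such that $\pi^{(k)}$ tracks $\psi_{k\ell}$. One can pass from $\pi^{(k)}$ to $\pi^{(k+1)}$, and back, by finitely many left multiplications with elementary permutations, so that all intermediate permutations track $\psi_{k\ell}$.
\end{lem}

\begin{proof}
The flow preserves volume and the union of the cells in $X$. So the matrix $\ell^{-2n}|\psi_{k\ell}(Q)\cap Q'|$, $Q,Q'\in X$, is doubly stochastic. By Birkhoff's theorem there is a permutation of $X$ that sends each $Q$ to a cell meeting $\psi_{k\ell}(Q)$. Let $\pi^{(k)}$ act in this way on the first component of the sites.

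The permutation $\pi^{(k+1)}(\pi^{(k)})^{-1}$ is a product of disjoint cycles, each of length less than $q$ and with steps at most $C\ell$. Any partial product of them has steps at most $C\ell$. It therefore suffices to connect one cycle $(\nu_1\cdots\nu_r)$ to the identity by elementary left multiplications, through permutations with steps at most $C\ell$.

Pick $y_i\in B'$ in the cell of $\nu_i$. For $\theta=1-\ell,1-2\ell,\dots,0$, and for $i=1,\dots,r$ in turn, replace $\nu_i$ by a site $\nu_i'$ over the cell containing $\theta y_i$. Since $q>r$ we can take $\nu_i'$ different from all the current sites. The steps of the cycle remain $O(\ell)$. Each replacement multiplies the cycle from the left by a permutation of $\nu_i,\nu_i',\nu_{i+1}$, which is elementary. The final cycle lies over one cell and is itself elementary.
\end{proof}

\begin{prop}\label{prop:transport}
For every $\ep>0$ there are an integer $M\geqs1/\ep$, balls $B_1,\dots,B_M\subseteq B$ of diameter at most $\ep$, and circuits $U_m$ in $B_m$, such that $U_m\cdots U_1$ follows $\psi_{m/M}$ within $\ep$ for $1\leqs m\leqs M$.
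\end{prop}

\begin{proof}
We calculate in $\cA$ modulo negligible operators. By Lemma~\ref{lem:packing}, $P=JJ^*$ is a subprojection of $E_{11}$. Put $I_j=E_{j1}$ for $1\leqs j\leqs L$, $I_{L+1}=J^*$, and
\[
I_j'=I_{j+1}P+I_j(E_{11}-P),\qquad1\leqs j\leqs L.
\]
All these operators follow the identity within $C\ell$. For $1\leqs j,k\leqs L$ we have $I_j^*I_k\equiv I_j'^*I_k'\equiv\delta_{jk}E_{11}$, and there are two decompositions of the identity,
\[
R+\sum_{j=1}^LI_jI_j^*\equiv1\equiv P+\sum_{j=1}^LI_j'I_j'^*.
\]
They interlace, in the sense that
\begin{equation}\label{eq:interlace}
I_k'^*I_j\equiv0\ \ (j\neq k,k+1),\quad I_k'^*R\equiv0\ \ (k\neq L),\quad PI_j\equiv0\ \ (j\neq1),\quad PR\equiv0.
\end{equation}

For a permutation $\pi$ set $\wh\pi=\sum_\nu v_{\pi\nu,1}v_{\nu,1}^*\in\cA$. If $\pi$ tracks $\psi_t$ then $\wh\pi$ follows $\psi_t$ within $C\ell$. Let $0\leqs t\leqs1$, and suppose that $\pi_j$ tracks $\psi_{t(1-j\ell)}$ and $\pi_j'$ tracks $\psi_{tj\ell}$ for $1\leqs j\leqs L$. The operators
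\[
W=R+\sum_{j=1}^LI_j\wh\pi_jI_j^*,\qquad W'=P+\sum_{j=1}^LI_j'\wh\pi_j'I_j'^*
\]
are unitary modulo negligible terms. By \eqref{eq:interlace},
\[
W'W\equiv\sum_{j-k\in\{0,1\}}I_k'\wh\pi_k'I_k'^*I_j\wh\pi_jI_j^*+I_L'\wh\pi_L'I_L'^*R+PI_1\wh\pi_1I_1^*.
\]
Each term follows $\psi_t$ or $\psi_{t(1-\ell)}$ within $C\ell$. Hence $W'W$ follows $\psi_t$ within $C\ell$. In the same way $W'I_j$ follows $\psi_{tj\ell}$ within $C\ell$.

We start with all permutations equal to the identity, so that $W'W\equiv1$, and perform $L$ rounds. In round $r$ we put $t=r\ell$. Using Lemma~\ref{lem:perm} we advance the permutations one at a time, $\pi_j$ to $\pi^{(\lfloor t(L-j)\rfloor)}$ and $\pi_j'$ to $\pi^{(\lfloor tj\rfloor)}$. Each index increases by at most one, so the tracking conditions hold throughout the round.

Consider one multiplication by an elementary permutation. Write its matrix as $e^{ic}$, where $c$ is Hermitian and supported on the sites that are moved, and set $A=\sum c_{\nu\nu'}v_{\nu,1}v_{\nu',1}^*$. If the permutation acts on $\pi_j'$, then $W'W$ is multiplied from the left by $\exp(iI_j'AI_j'^*)$. If it acts on $\pi_j$, then $W'W$ is multiplied from the left by
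\[
\exp\big(i(W'I_j)A(W'I_j)^*\big).
\]
In both cases the exponent is $i$ times a self-adjoint element of $\cA$, localized in a ball of radius $C\ell$ with center in $B'$. By Proposition~\ref{prop:simulate} the factor is a circuit in a ball of radius $C\ell$, up to a negligible term.

Insert identity factors so that all rounds have the same positive number of steps, and let $M$ be the total number. After step $m$ the product follows $\psi_{m/M}$ within $C\ell$. It remains to take $L$ large.
\end{proof}

\section{Time-independent Hamiltonians in a flow box}\label{sec:plug}

We now work on $L^2(\ro_s)\otimes L^2(\rr n)$, with phase space variables $(s,\tau,z)$. A \emph{plug} consists of an interval $I=[s_0,s_1]$, a function $\beta\in C_c^\infty(\ro)$ with $0\leqs\beta\leqs1$, and $Z,B$ as in Section~\ref{sec:transport}. Its \emph{region} is $I\times\supp\beta\times\overline B$. Put
\[
\vartheta(s)=\max\Big(0,\frac{s-s_0}{s_1-s_0}\Big),\qquad
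\Phi(s,\tau,z)=\big(s,\tau,\psi_{\min(\vartheta(s),\beta(\tau))}(z)\big).
\]
The \emph{flow of the plug} is the conjugate by $\Phi$ of the translations in $s$. It solves
\begin{equation}\label{eq:plugflow}
s'=1,\qquad\tau'=0,\qquad z'=\partial_s\min(\vartheta(s),\beta(\tau))\,Z(z).
\end{equation}
The coefficient of $Z$ is nonnegative, is supported in $I$, and has integral $\beta(\tau)$ with respect to $s$.

\begin{prop}\label{prop:plug}
For every plug and every $\ep>0$ there is a real symbol $b\in h^{\delta/2}S_\delta$, supported in the region of the plug, such that $e^{-it(hD_s+\Op(b))/h}$ follows the flow of the plug within $\ep$ for $|t|\leqs1$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:transport}. By inserting identity gates we give all the circuits the same length, tending to infinity as $h\to0$. Let $g_1,\dots,g_K$, $K=h^{-o(1)}$, be the symbols of all the gates in the order in which they act. A product of the first $k$ gates, followed by any fraction of the next one, has the form $UU_m\cdots U_1$, where $U$ is a circuit in $B_{m+1}$ and $|m/M-k/K|\leqs1/M$. So it follows $\psi_{k/K}$ within $C\ep$, uniformly in $k$.

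Let $\omega\in C^\infty(\ro,[0,1])$ vanish on $(-\infty,\frac13]$ and equal one on $[\frac23,\infty)$. Define
\begin{gather*}
\gamma_k(\tau)=\omega(K\beta(\tau)-k+1),\qquad c_k(s,\tau)=\omega(K\vartheta(s)-k+1)\gamma_k(\tau),\\
Q_k=\Op(c_k)\otimes\Op(g_k),\qquad V_k=e^{-iQ_k/h},\qquad W=V_K\cdots V_1.
\end{gather*}
The symbol $\partial_sc_k$ is supported in the slab $k-\frac23\leqs K\vartheta(s)\leqs k-\frac13$.

We first compute $WhD_sW^*$. Taylor's formula gives
\[
V_khD_sV_k^*-hD_s\sim\sum_{m\geqs1}\frac1{m!}\Big(-\frac ih\ad\Op(c_k)\Big)^m(hD_s)\otimes\Op(g_k)^m,
\]
where each remainder is bounded by the norm of the next term. The $m$th term is self-adjoint. Its symbol belongs to $K^{2m}h^{m\delta}S_\delta$, and is supported in $\supp\partial_sc_k\times\supp g_k$ up to a negligible term. By Borel summation the left hand side is $\equiv\Op(b_k)$, with $b_k$ real and supported in that set, and $b=\sum_kb_k\in h^{\delta/2}S_\delta$. For $l>k$ the symbols $c_l$ and $b_k$ have disjoint supports, so $V_l\Op(b_k)V_l^*\equiv\Op(b_k)$. All estimates are uniform in $k$ and $l$. Successive conjugation gives
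\[
WhD_sW^*\equiv hD_s+\Op(b),\qquad e^{-it(hD_s+\Op(b))/h}\equiv We^{-itD_s}W^*.
\]
Since $e^{-itD_s}$ is translation in $s$ and $\ep$ is arbitrary, it remains to show that $W$ follows $\Phi$ within $C\ep$.

Let $X=s$ or $X=hD_s$. For $m\geqs1$ we have $\|\ad_X^mQ_k\|/h\leqs C_mK^mh^{m-1+\delta}\leqs C_m(Kh^\delta)^m$. If $V$ is a product of at most $K$ factors $e^{-itQ_k/h}$ with $|t|\leqs1$, the formulas of Duhamel and Leibniz yield $\|\ad_X^mV\|\leqs C_m(K^2h^\delta)^m$. It follows that
\begin{equation}\label{eq:clock}
1_E(X)\,V\,1_{E'}(X)\equiv0\quad\text{if }\dist(E,E')\geqs h^{\delta/2}.
\end{equation}
Indeed, let $f\in\cS(\ro)$ be such that $\int f(t)e^{it\lambda}\dd t$ equals one near $\lambda=0$ and vanishes for $|\lambda|\geqs\frac12$. The average $\int f(t)e^{itXh^{-\delta/2}}Ve^{-itXh^{-\delta/2}}\dd t$ gives zero when inserted between the two projections. By Taylor's formula it differs from $V$ by a negligible operator.

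Thus $W$ does not move $s$ or $\tau$. By a partition of unity it suffices to prove the following. If $E$ and $E'$ are small intervals around given points $s_*$ and $\tau_*$, and $t_*=\min(\vartheta(s_*),\beta(\tau_*))$, then $1_{E'}(hD_s)W1_E(s)$ follows $\psi_{t_*}$ within $C\ep$ when tested with cutoffs in $z$.

Divide $E$ into $O(K)$ intervals $E_i$, each of whose $|I|/(10K)$-neighborhood meets at most one slab. By \eqref{eq:clock} and Duhamel's formula,
\[
W1_{E_i}(s)\equiv V_kG_{k-1}\cdots G_11_{E_i}(s),\qquad G_l=\exp\big(-i\gamma_l(hD_s)\otimes\Op(g_l)/h\big),
\]
for some $k$ with $k/K=\min(\vartheta(s),1)+O(1/K)$ on $E_i$. The $G_l$ commute with $hD_s$. At the spectral value $\tau$ their product is a partial product of $\min(k-1,K\beta(\tau))+O(1)$ gates, of the kind considered at the start of the proof. By the spectral theorem for $\Op(c_k)$, the operator $V_k$ is a direct integral of gates in one ball of diameter at most $\ep$, so it moves $z$ by at most $\ep$. By \eqref{eq:clock} the factor $1_{E'}(hD_s)$ on the left restricts $\tau$ to a small neighborhood of $E'$. This proves the claim for each $E_i$, uniformly in $i$, and we sum over $i$.
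\end{proof}

\section{Propagation of anisotropic Gabor wave front sets}\label{sec:main}

We begin with the necessary condition, which applies to any flow on $\Sigma$.

\begin{prop}\label{prop:necessary}
Let $a$ be as in Lemma~\ref{lem:wp} and $t\in\ro$. Let $\chi$ be a homeomorphism of $\Sigma$, extended so that it commutes with all $\Lambda_\tau$. If $\WFgs(\cK_tu)\subseteq\chi(\WFgs(u))$ for all $u\in L^2$, then $\chi$ preserves $\mu$.
\end{prop}

\begin{proof}
Take $f,g\in C^\infty(\Sigma,[0,1])$ with $g=1$ near $\chi(\supp f)$, and extend them to real symbols in $G^{0,\sigma}$ that are homogeneous of degree zero near infinity. The operator $(1-g^w)\cK_tf^w$ maps $L^2$ into $\cS$, so it is compact by the closed graph theorem. Since $(f^w)^2\leqs1$ modulo compact operators, we obtain
\[
\cK_t(f^w)^2\cK_t^*\leqs(g^w)^2+A
\]
with $A$ compact and self-adjoint. Put $Q_f=H(1+(f^w)^2)H$. As $H$ commutes with $\cK_t$, we get $\cK_tQ_f\cK_t^*\leqs Q_g+HAH$. For each $\ep>0$ the right hand side is at most $(1+\ep)Q_g$ on a subspace of finite codimension.

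By the Weyl law \cite{H2}, the number of eigenvalues of $Q_f$ below $E$ is asymptotic to $cE^{d/2}\int_\Sigma(1+f^2)^{-d/2}\dd\mu$, with $c>0$ independent of $f$. The min-max principle gives
\[
\int_\Sigma(1+f^2)^{-d/2}\,\dd\mu\geqs\int_\Sigma(1+g^2)^{-d/2}\,\dd\mu.
\]
Approximating indicator functions, we find $\mu(E')\leqs\mu(\chi(E'))$ for compact sets $E'$, and hence for Borel sets. Passing to complements gives equality.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $d\geqs2$, $\sigma>0$ and $0<\rho<1$, and let $a_0\in C^\infty(\rr{2d}\setminus0)$ be positive and satisfy \eqref{eq:hom}. Let $\chi_t$ be the flow defined by a transversal field $Z$ in a flow box. The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\operatorname{div}_zZ=0$.
\item There is a real symbol $a\in\bigcap_{r>1+\sigma}G^{r,\sigma}$, with $a/a_0\to1$ at infinity, such that
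\begin{equation}\label{eq:main}
\WFgs\big(e^{-ita^w}u_0\big)=\chi_t\big(\WFgs(u_0)\big),\quad t\in\ro,\quad u_0\in\cS'(\rr d).
\end{equation}
\item There is a real symbol $a\in G_\rho^{1+\sigma,\sigma}$ such that \eqref{eq:main} holds and, outside a compact set, $a-a_0$ equals an element of $G_\rho^{r,\sigma}$ with $r<1+\sigma$.
\end{enumerate}
In {\rm(b)} and {\rm(c)} the propagator is unitary on $L^2$ and continuous on every $M_{\sigma,s}$.
\end{thm}

\begin{proof}
The last statement is Lemma~\ref{lem:wp}. By Proposition~\ref{prop:necessary} each of (b) and (c) implies (a). Assume (a).

\emph{Step 1. Approximation of the flow by plugs.}
Choose a rational $t_1\in(0,1)$ such that the $s$-projection of $\supp Z$ has distance more than $3t_1$ from the end points of $\mathcal I$. Choose $r_1<r_0$ with $\supp Z\subseteq\mathcal I\times\rB_{r_1}$. Let $0\leqs\beta\in C_c^\infty((0.6,1.8))$ satisfy $\sum_{j\in\zo}\beta(2^{-j}\tau)=1$ for $\tau>0$. The set $\cN=\{0.9<a_0<2.4\}$ is invariant under $\chi_t$, and on it only the terms $j=0,1$ of this sum occur.

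For each large integer $p$ write $\beta$ as a finite sum of smooth functions $\beta_l\geqs0$ whose supports have diameter at most $1/p$, and pick $\tau_l\in\supp\beta_l$. For each $l$, and each $k\in\zo$ with $Z(k/p,\cdot)\neq0$, choose a compact interval $I_{k,l}\subseteq(k/p,(k+1)/p)$. By induction on $p$ we can take these intervals pairwise disjoint, of total length less than $1/(p+1)$, and disjoint from the intervals chosen for $p-1$. The plugs of \emph{level $p$} have the data
\[
I_{k,l},\qquad\beta_l,\qquad p^{-1}\wt Z(k/p,\tau_l,\cdot),\qquad\rB_{r_1\sqrt{\tau_l}}.
\]
For large $p$ the convex hulls of their regions lie in the domain of $\kappa$. We identify the regions with their images under $\kappa$.

Let $p'=p\pm1$. Take the plugs of level $p$, together with the images of the plugs of level $p'$ under $\Lambda_2:(s,\tau,z)\mapsto(s,2\tau,\sqrt2z)$. All their regions are disjoint. Let $\chi_t^{p,p'}$ be the flow given by \eqref{eq:plugflow} in these regions and by the Hamilton field of $a_0$ elsewhere. In the flow box it solves $s'=1$, $\tau'=0$, $z'=v(s,\tau,z)$. By construction, uniformly in $s$ and $0.9<\tau<2.4$,
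\[
\Big\|\int_{-\infty}^s(v-\wt Z)(s',\tau,\cdot)\,\dd s'\Big\|_{C^1}\leqs\frac Cp,\qquad
\int\|v(s',\tau,\cdot)\|_{C^1}\,\dd s'\leqs C.
\]
An integration by parts shows that the integral of $v-\wt Z$ along a piece of a trajectory of $v$ is $O(1/p)$. Comparing with \eqref{eq:ode} and using Gr\"onwall's inequality, we get
\begin{equation}\label{eq:classical}
|\chi_t^{p,p'}-\chi_t|\leqs C/p\quad\text{on }\cN,\qquad|t|\leqs t_1.
\end{equation}

\emph{Step 2. Two adjacent scales.}
To prove (b) put $\delta_p=1/p$. To prove (c) let $\delta_p=\delta<\frac14$ be constant, with $(1+\sigma)\delta\leqs(1-\rho)\min(1,\sigma)$. Let $\wt a_0\in C_c^\infty$ be real and equal to $a_0$ near $\{\frac18\leqs a_0\leqs8\}$. Apply Proposition~\ref{prop:plug} to each plug of level $p$, with $\delta=\delta_p$ and a precision $\ep_p$ to be chosen. Transfer the symbols by Lemma~\ref{lem:normal}, and call their sum $b_h^p\in h^{\delta_p/2}S_{\delta_p}$. Put
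\[
P_h^{p,p'}=\Op\big(\wt a_0+b_h^p+2b_{h/2}^{p'}\circ\Lambda_{1/2}\big).
\]
We claim that if $\ep_p$ and $\ep_{p'}$ are small enough, then
\begin{equation}\label{eq:twoscale}
e^{-itP_h^{p,p'}/h}\ \text{ follows }\chi_t\text{ within }C/p\text{ on }\cN,\qquad|t|\leqs t_1.
\end{equation}

By compactness there are $t_0>0$ and finitely many open sets $O$ covering $\{\frac14\leqs a_0\leqs4\}$, independent of the precisions, with the following property. The closure of $\bigcup_{|t|\leqs t_0}\chi_t^{p,p'}(O)$ either meets no region, or meets only one and lies in the open set where the normal form for that region is valid.

In the first case we compare $P_h^{p,p'}$ with $\Op(\wt a_0)$, whose propagator follows the Hamilton flow by Egorov's theorem. In the second case we conjugate by $\mathcal U$ from Lemma~\ref{lem:normal} and compare with the operator in Proposition~\ref{prop:plug}. For a plug of level $p'$ we first apply the dilation that turns $\Lambda_2$ into the change from $h$ to $h/2$. In either case Lemma~\ref{lem:duhamel} shows that, for small precisions and $|t|\leqs t_0$, the propagator follows $\chi_t^{p,p'}$ on $O$ within $C_p(\ep_p+\ep_{p'})$.

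Composing at most $1+t_1/t_0$ such steps gives the same conclusion on $\cN$ for $|t|\leqs t_1$, with a larger $C_p$. Together with \eqref{eq:classical} this proves \eqref{eq:twoscale}. Each $\ep_p$ is subject to only finitely many conditions, and we now fix it.

\emph{Step 3. The Hamiltonian.}
Fix a countable family of cutoffs in $C_c^\infty(\cN)$ such that, for each compact set and each neighborhood of it in $\cN$, some member equals one near the set and is supported in the neighborhood. A \emph{test} is a triple $(\phi_1,\phi_2,I)$ of two such cutoffs and a compact interval $I\subseteq[-t_1,t_1]$ with rational end points, such that $\phi_2=1$ near $\bigcup_{t\in I}\chi_t(\supp\phi_1)$. We enumerate the tests. By \eqref{eq:twoscale}, for each test and all sufficiently large $p$,
\begin{equation}\label{eq:test}
\sup_{t\in I}\big\|(1-\Op(\phi_2))e^{-itP_h^{p,p'}/h}\Op(\phi_1)\big\|=O(h^\infty).
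\end{equation}

Choose $j_p$ so large that the following holds for $h\leqs2^{-j_p}$. First, the left hand side of \eqref{eq:test} is at most $h^p$, for both values of $p'$ and for each of the first $p$ tests for which \eqref{eq:test} is true. Secondly,
\begin{equation}\label{eq:size}
h^{\delta_p/3}\leqs1/p,\qquad|\partial^\gamma b_h^p|\leqs h^{\delta_p(1/3-|\gamma|)}\quad\text{for }|\gamma|\leqs p.
\end{equation}
For $j\geqs j_*$, with $j_*$ large, choose levels $p(j)$ such that
\[
|p(j+1)-p(j)|=1,\qquad j\geqs j_{p(j)},\qquad p(j)\to\infty.
\]
This is achieved by alternating between two consecutive levels until the next one becomes available. Let $\phi_\infty$ be a real smooth function that vanishes near the origin and equals one outside a compact set. Define
\[
a=\phi_\infty a_0+\sum_{j\geqs j_*}2^j\,b_{2^{-j}}^{p(j)}\circ\Lambda_{2^{-j}}.
\]
The $j$th term is supported where $a_0\in2^j\supp\beta$, so that $\theta_\sigma^{1+\sigma}$ is comparable to $2^j$ there. By \eqref{eq:size} we have $a/a_0\to1$. If $\delta_p=1/p$, then each fixed derivative of $b_{2^{-j}}^{p(j)}$ is $O(2^{\ep j})$ for every $\ep>0$, and $a$ satisfies \eqref{eq:class}. If $\delta_p=\delta$, then $a-\phi_\infty a_0\in G_\rho^{r,\sigma}$ with $r=(1+\sigma)(1-\delta/3)$.

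Let $h=2^{-j}$. A unitary dilation turns $\Op_j(\phi)$ into $\Op(\phi)$, and $ha^w$ into the semiclassical operator with symbol $h\,a\circ\Lambda_{1/h}$. For large $j$ this symbol agrees on $\cN$ with that of $P_h^{p(j),p(j+1)}$. By the choice of $j_p$, the estimate \eqref{eq:test} holds for every test along the sequence $h=2^{-j}$, $p=p(j)$, $p'=p(j+1)$. The tests with $I=[-t_1,t_1]$ provide the hypothesis of Lemma~\ref{lem:duhamel}. We conclude that, for every test and every $N$,
\begin{equation}\label{eq:dyadic}
\sup_{t\in I}\big\|(1-\Op_j(\phi_2))\cK_t\Op_j(\phi_1)\big\|_{L^2\to L^2}=O(2^{-jN}).
\end{equation}

\emph{Step 4. Wave front sets.}
Let $u_0\in\cS'$ and $|t|\leqs t_1$, and let $\Gamma$ be an open $\sigma$-conic neighborhood of $\chi_t(\WFgs(u_0))$. Choose $\phi\in C_c^\infty(\cN)$ such that $\sum_{j\in\zo}\phi\circ\Lambda_{2^{-j}}=1$ in a $\sigma$-conic neighborhood of $\WFgs(u_0)$ and $\chi_t(\supp\phi)\subseteq\Gamma$. Then choose a test with $\phi_1=1$ near $\supp\phi$, $t\in I$ and $\supp\phi_2\subseteq\Gamma$.

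Put $u_j=\Op_j(\phi)u_0$. Then $u_0-\sum_{j\geqs0}u_j\in\cS$, and for each $s$ the norms $\|u_j\|_{M_{\sigma,s}}$ grow at most like a power of $2^j$. By \eqref{eq:disjoint} and \eqref{eq:dyadic},
\[
\cK_tu_j=\Op_j(\phi_2)\cK_tu_j+r_j,\qquad\|r_j\|_{L^2}=O(2^{-jN})\quad\text{for all }N.
\]
By Lemma~\ref{lem:wp} the norms $\|r_j\|_{M_{\sigma,s}}$ grow at most like a power of $2^j$. The inequality $\|r_j\|_{M_{\sigma,s}}^2\leqs C\|r_j\|_{L^2}\|r_j\|_{M_{\sigma,2s}}$ now shows that $\sum r_j$ converges in $\cS$. If $c\in G^{0,\sigma}$ vanishes near the $\sigma$-conic set generated by $\supp\phi_2$, then \eqref{eq:disjoint} gives $c^w\cK_tu_0\in\cS$. Hence $\WFgs(\cK_tu_0)\subseteq\Gamma$, and therefore
\[
\WFgs(\cK_tu_0)\subseteq\chi_t(\WFgs(u_0)),\qquad|t|\leqs t_1.
\]
The group property extends this to all $t\in\ro$. Applying it to $-t$ and $\cK_tu_0$ gives the reverse inclusion.
\end{proof}

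\begin{rem}\label{rem:EG}
Let $Z\neq0$, and let $\Psi_t$ be the Hamilton flow of the full symbol $a$ in Theorem~\ref{thm:main}. The maps $\Lambda_\tau^{-1}\Psi_t\Lambda_\tau$ are symplectic. By the Eliashberg--Gromov theorem \cite{MS}, a diffeomorphism that is a locally uniform limit of such maps is symplectic. By Proposition~\ref{prop:nonham} they cannot converge locally uniformly to $\chi_t$ for all $t$, along any sequence $\tau\to\infty$. So the law \eqref{eq:main} is not a limit of the classical dynamics of $a$.
\end{rem}

\section{Examples}\label{sec:ex}

In both examples $Z(s,z)=f(s)Z_0(z)$, where $f\in C_c^\infty(\mathcal I)$ has integral one and $Z_0\in C_c^\infty(\rB_{r_0},\rr{2n})$ is divergence free. A singularity that enters the flow box at $z$ then leaves it at $\psi_1(z)$, where $\psi_t$ is the flow of $Z_0$. Near the origin $Z_0$ can be any linear field of trace zero, as one sees by cutting off a potential.

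\begin{example}
Let $d\geqs3$, $\sigma=k/m$ with $k,m$ positive integers, and
\[
a_0(x,\xi)=\big(|x|^{2k}+|\xi|^{2m}\big)^{\frac12(\frac1k+\frac1m)}.
\]
This is the model Hamiltonian of \cite{CRW1}. Write $z=(z_1,\dots,z_n)$ with $z_i=(y_i,\eta_i)$, and take $Z_0(z)=(\log2)(-z_1,z_2,0,\dots,0)$ near the origin. For the symbol $a$ given by Theorem~\ref{thm:main} and small $r$, the singularities that enter the box in the ball $|z|<r$ leave it in the cylinder $|z_1|<r/2$. By Gromov's non-squeezing theorem \cite{MS} no symplectic embedding has this property.
\end{example}

\begin{example}
Let $d=3$, $\sigma=1$ and $a_0=\frac12(|x|^2+|\xi|^2)$. All Hamilton trajectories are periodic, with the identity as return map. Take a small flow box and $Z_0(z)=(\log2)\operatorname{diag}(1,1,1,-3)z$ near the origin. Then $\chi_t$ has a periodic orbit on $\Sigma$ with Floquet multipliers $2,2,2,\frac18$. These are not symmetric under inversion. So $\chi_t$ is not smoothly conjugate, near the orbit, to a Hamilton flow on a regular energy surface of any symplectic manifold. Nevertheless it transports the Gabor wave front set of every solution to \eqref{eq:CP}, for a Hamiltonian that differs from the harmonic oscillator by a symbol of order less than two in $G_\rho^{r,1}$, where $\rho<1$ may be arbitrarily close to one.
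\end{example}

\end{document}
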